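\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\VV}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\push}{\mathbin{\triangleright}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\cpy}{\mathsf{copy}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Tot}{\mathsf{Tot}}
\newcommand{\Stream}{\mathsf{Stream}}
\newcommand{\Causal}{\mathsf{Causal}}
\newcommand{\Strat}{\mathsf{Strat}}
\newcommand{\Borel}{\mathbf{BorelStoch}}
\newcommand{\Negl}{\mathbf{Negl}}
\newcommand{\Fuzz}{\mathbf{Fuzz}}
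\newcommand{\Inf}{\mathbf{Inf}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cons}[2]{\langle #1 \mid #2 \rangle}

\begin{document}

\title{Effectful Streams without Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonchi, Di Lavore and Rom\'an proved that effectful streams over a copy-discard
category with conditionals and ranges are causal processes. We determine exactly
when this conclusion holds. Conditionals are necessary. Ranges are not: their
exact replacement is a property of almost sure equality that we call linking. It
holds for stochastic matrices up to negligible error and for fuzzy relations,
neither of which has ranges. It fails for Markov kernels on standard Borel
spaces, and there we compute the streams: two presentations give the same stream
exactly when no deterministic Borel strategy tells them apart. Finally, we prove
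that conditionals alone do not force a stream to be determined by its finite
truncations, and that no first-order axioms characterize the isomorphism with
causal processes.
\end{abstract}

\maketitle

\section{Introduction}

An effectful stream is a process that runs in discrete time and passes a hidden
memory from each step to the next. Two presentations define the same stream when
they differ by \emph{dinaturality}, that is, by moving computations along the
memory. A causal process describes such a system from the outside: it lists, for
each $n$, the morphism from the first $n$ inputs to the first $n$ outputs.

The first description is convenient for building systems, and the second for
comparing them. The main theorem of Bonchi, Di Lavore and Rom\'an \cite{BDR}
states that they agree,
\begin{equation}\label{eq:main}
  \Stream(\VV,\Tot(\PP),\PP) \;\cong\; \Causal(\VV,\PP),
\end{equation}
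for every copy-discard category $(\VV,\PP)$ with \emph{conditionals} and
\emph{ranges}. A range of a morphism $p$ is a single object on which all
$p$-almost sure equalities become equalities. Ranges exist in discrete
probability, but Lebesgue measure has none. We ask what happens without them.

\subsection*{Linking}
Suppose that two morphisms $a$ and $b$ act on the memory and are almost surely
equal. Dinaturality then lets us exchange them in front of any continuation $k$.
We call this exchange a \emph{link}. A category is \emph{linked} when, after
refining the memory, every almost sure equality between causal processes is a
finite chain of links. We prove that \eqref{eq:main} holds exactly for the
linked categories with conditionals. Ranges give the case in which no link is
needed.

\subsection*{Example: the echo}
Continuous probability is not linked. The obstruction is the diagonal of the
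unit square, which Stein and Sz\'eles \cite{SS} used to separate two notions of
comb. Here it is in the form of two machines.

\begin{exa}[Echo]\label{ex:echo}
Both machines have inputs and outputs in $[0,1]$. The first emits a fresh uniform
sample at each step. The second stores its previous output, starting from a
uniform state. It emits $0$ if the input equals its state, and a fresh uniform
sample otherwise.

On a fixed sequence of inputs, the state of the second machine is uniform at each
step, and so it almost surely differs from the input. Both machines then emit
independent uniform samples, and they have the same causal process. However, an
environment that echoes the first output back as the next input makes the second
machine emit $0$ with certainty.
\end{exa}

The echo is a \emph{strategy}: a rule that chooses inputs from past outputs. We
prove that, over standard Borel spaces, strategies observe everything that
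dinaturality preserves.

\subsection*{Finite observations}
One could then hope that conditionals always suffice, once causal processes are
replaced by a better notion of finite observation. We disprove this. There is a
Markov category with conditionals in which two different streams without inputs
are dinaturally equivalent up to every finite horizon.

\subsection{Contributions}
We give a necessary and sufficient condition for \eqref{eq:main}, valid in every
copy-discard category (Theorem~\ref{th:exact}). We derive from it a sufficient
condition that is easy to check, \emph{local ranges}
(Proposition~\ref{prop:local}). Both conditions are strictly weaker than ranges
(Propositions~\ref{prop:negl} and~\ref{prop:fuzz}).

We characterize streams of stochastic and substochastic kernels on standard Borel
spaces, with no restriction on the spaces or the kernels
(Theorem~\ref{th:borel}). It follows that Borel streams with input space $X$ and
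output space $Y$ are causal processes if and only if $X$ or $Y$ is countable
(Corollary~\ref{cor:dichotomy}). It also follows that trace equivalence of Borel
machines is witnessed by a span of stochastic homomorphisms
(Corollary~\ref{cor:machines}), and that optic and contextual equivalence of
Borel combs coincide (Corollary~\ref{cor:combs}).

Finally, finite truncations need not determine a stream (Theorem~\ref{th:inf}),
and an exact condition for \eqref{eq:main} cannot be first-order
(Corollary~\ref{cor:fo}). Figure~\ref{fig:table} collects the examples.

\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|ccc|l|}
\hline
Category & Ranges & Local ranges & Linked & Streams are \\ \hline
The five instances in \cite{BDR} & yes & yes & yes & causal processes \\
$\Negl$ & no & yes & yes & causal processes \\
$\Fuzz$ & no & no & yes & causal processes \\
$\Borel$, $\Borel_{\leq}$ & no & no & no & strategic processes \\
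$\Inf$ & no & no & no & finer than their truncations \\ \hline
\end{tabular}
\caption{Streams over some categories with conditionals.}\label{fig:table}
\end{figure}

\subsection{Related work}

\subsubsection*{Streams}
Di Lavore, de Felice and Rom\'an \cite{DFR} introduced monoidal streams and
identified the discrete stochastic ones with controlled stochastic processes. The
isomorphism \eqref{eq:main} is from \cite{BDR}, where it is instantiated to
functions, partial functions, relations, and discrete distributions and
subdistributions. That paper describes Borel causal processes but does not
identify them with streams. We reuse its idea of storing the whole history in the
memory. Comfort and de Felice \cite{CF} have recently proposed a different
semantics, built directly from compatible families of finite observations in a
preorder-enriched category. Our subject is the dinaturality quotient itself.

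\subsubsection*{Combs and dilations}
Streams with two steps are combs, whose equivalences were compared by Hefford and
Comfort \cite{HC}. Stein and Sz\'eles \cite{SS} proved that optic and extensional
equivalence of combs agree when there are universal dilations in the sense of
Houghton-Larsen \cite{HL}, and they showed that their hypotheses fail in
$\Borel$. The failure of \eqref{eq:main} in $\Borel$ is a direct adaptation of
their example. To our knowledge, the positive description in
Theorem~\ref{th:borel} is new, even for two steps. Supports and atomicity in
Markov categories are studied in \cite{FGLPS}.

\subsubsection*{Stochastic control}
Backward induction over analytic sets, combined with measurable selection, is a
standard method of dynamic programming \cite{BS}. Bouchard and Nutz \cite{BN}
work with the resulting polar sets. We follow this method in
Lemma~\ref{lem:polar}, and then use the first reflection theorem to return to
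Borel sets, which can serve as memories.

\subsection{Synopsis}
Section~\ref{sec:prelim} recalls streams and causal processes.
Section~\ref{sec:linking} introduces linking and proves the exact criterion.
Section~\ref{sec:borel} computes Borel streams. Section~\ref{sec:finite} contains
the negative results.

\section{Streams and Causal Processes}\label{sec:prelim}

This section recalls the definitions of \cite{BDR} in the notation that we need.
We fix a copy-discard category $(\VV,\PP)$: an identity-on-objects symmetric
monoidal functor from a cartesian category of values $\VV$ to a symmetric
monoidal category $\PP$. We take it to be strict, we compose from left to right,
and we leave symmetries implicit. A morphism $u$ is \emph{total} if
$u \seq \del = \del$, and $\PP$ is a \emph{Markov category} if all its morphisms
are total. For a sequence of objects $\bX = (X_0,X_1,\dots)$, we write
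$X_{\leq n} = X_0 \otimes \dots \otimes X_n$, $\bX^+ = (X_1,X_2,\dots)$ and
$M \cdot \bX = (M \otimes X_0, X_1, \dots)$.

\subsection{Dilations, conditionals and ranges}

\begin{defi}[Dilation]
A \emph{dilation} of $p \colon X \to Y$ is a morphism
$q \colon X \to M \otimes Y$ with $q \seq (\del_M \otimes \id_Y) = p$. We call
$M$ its \emph{memory} and $p$ its \emph{marginal}. The \emph{history dilation}
$\hat p \colon X \to (X \otimes Y) \otimes Y$ runs $p$ and stores a copy of the
input and a copy of the output.
\end{defi}

For $u \colon M \to N$, we write $q \push u = q \seq (u \otimes \id_Y)$. For
$a \colon M \otimes W \to B$, we write $q * a \colon X \otimes W \to Y \otimes B$
for the morphism that runs $q$ and passes its memory to $a$. For
$a \colon N \otimes W \to B$, we write $u \cdot a = (u \otimes \id_W) \seq a$.
These operations satisfy
\begin{equation}\label{eq:assoc}
  (q \push u) * a = q * (u \cdot a).
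\end{equation}

\begin{defi}[Agreement]
Two morphisms $a,b \colon M \otimes W \to B$ \emph{agree after} $q$ if
$q * a = q * b$. For $W = I$, this says that $q \push a = q \push b$. Agreement
after $\hat p$ is \emph{$p$-almost sure equality}.
\end{defi}

\begin{defi}[Conditionals and ranges]
The category has \emph{conditionals} if every dilation $q$ of a morphism $p$ has
the form $\hat p \push m$ for some $m \colon X \otimes Y \to M$. It has
\emph{ranges} if, for every $p \colon X \to Y$, there are a deterministic
$r \colon X \otimes Y \to R$ and a value $i \colon R \to X \otimes Y$ such that
$\hat p \push (r \seq i) = \hat p$, and such that $i \cdot a = i \cdot b$
whenever $a$ and $b$ agree after $\hat p$.
\end{defi}

\begin{defi}[Causal process]
A \emph{causal process} $\bX \to \bY$ is a sequence of morphisms
$p_n \colon X_{\leq n} \to Y_{\leq n}$ such that
$p_{n+1} = \hat p_n * c_{n+1}$ for some
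$c_{n+1} \colon X_{\leq n} \otimes Y_{\leq n} \otimes X_{n+1} \to Y_{n+1}$.
\end{defi}

The action $u \cdot (-)$ and the relation of agreement extend componentwise to
causal processes whose inputs have the form $M \cdot \mathbf{A}$.

\subsection{Effectful streams}

\begin{defi}[Raw stream]
A \emph{raw stream} $f \colon \bX \to \bY$ is a sequence of morphisms
$f_n \colon M_{n-1} \otimes X_n \to M_n \otimes Y_n$, with $M_{-1} = I$. We write
$f = \cons{f_0}{f^+}$, where $f^+ \colon M_0 \cdot \bX^+ \to \bY^+$ is the tail.
The raw stream $u \cdot f$ is obtained by replacing $f_0$ with $u \cdot f_0$.
\end{defi}

\begin{defi}[Dinaturality]
Let $\mathcal R$ be a relation between raw streams of the same type. We denote by
$\Phi(\mathcal R)$ the equivalence relation generated by
\begin{align*}
  \cons{q \push u}{k} &\leftrightarrow \cons{q}{u \cdot k}
     &&\text{for $u$ total} &&\text{(\emph{slides})},\\
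  \cons{q}{k} &\leftrightarrow \cons{q}{k'}
     &&\text{for $k \mathrel{\mathcal R} k'$} &&\text{(\emph{tail moves})}.
\end{align*}
\emph{Dinaturality}, $\sim$, is the greatest fixed point of $\Phi$. The
\emph{streams} over $(\VV,\Tot(\PP),\PP)$ are the raw streams modulo $\sim$.
\end{defi}

This spells out the coinductive definition of \cite{BDR}, where the quotient is
also described as a final coalgebra. Coinduction is the principle that
$\mathcal R \subseteq \Phi(\mathcal R)$ implies $\mathcal R \subseteq {\sim}$. We
also use the finite approximations of dinaturality: $\sim_0$ relates all raw
streams of the same type, and ${\sim_{n+1}} = \Phi(\sim_n)$. Each of them
contains $\sim$.

\subsection{The causal trace}

The first $n+1$ steps of a raw stream $f$ compose to a morphism
$X_{\leq n} \to M_n \otimes Y_{\leq n}$. Its marginal is denoted by $\tr_n f$,
and the sequence $\tr f = (\tr_n f)_n$ is the \emph{causal trace} of $f$. If $q$
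is a dilation of $p$, then
\begin{equation}\label{eq:trace}
  \tr_0 \cons{q}{k} = p, \qquad
  \tr_{n+1} \cons{q}{k} = q * \tr_n k, \qquad
  \tr(u \cdot k) = u \cdot \tr k.
\end{equation}

\begin{lem}\label{lem:trace}
In any copy-discard category, the following hold.
\begin{enumerate}
\item Slides preserve the causal trace. If $f \sim_n g$, then
  $\tr_j f = \tr_j g$ for $j < n$.
\item Every causal process is the causal trace of a raw stream.
\item All causal traces are causal processes if and only if there are
  conditionals.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A slide preserves $\tr_0$ because $u$ is total, and it preserves the other
components by \eqref{eq:assoc} and \eqref{eq:trace}. The second claim follows
from \eqref{eq:trace} by induction.

(2) Put $c_0 = p_0$. The \emph{history stream} of the sequence $(c_n)$ has
memories $X_{\leq n} \otimes Y_{\leq n}$. At step $n$, it runs $c_n$ on a copy of
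the memory and the input, and it appends the input and the output to the memory.
By induction, its first $n+1$ steps compose to $\hat p_n$.

(3) Assume conditionals, and put $p_n = \tr_n f$. The first $n+1$ steps of $f$
compose to $\hat p_n \push m$ for some $m$. Hence
$p_{n+1} = \hat p_n * (m \cdot a)$, where $a$ is the marginal of $f_{n+1}$.
Conversely, let $q$ be a dilation of $p$. Consider the raw stream that runs $q$,
then outputs the memory, and is trivial afterwards. Its causal trace begins with
$p$ and $q * \id_M$. Causality gives $q * \id_M = \hat p * c_1$, that is,
$q = \hat p \push c_1$.
\end{proof}

Streams are composed and tensored by tensoring their memories, and causal
processes are composed and tensored componentwise. With conditionals, $\tr$ is
therefore a full, identity-on-objects monoidal functor from streams to causal
processes. It is the isomorphism constructed in \cite{BDR} when there are ranges.
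From now on, \emph{\eqref{eq:main} holds} means that $\tr$ takes values in causal
processes and is an isomorphism.

\section{Linking}\label{sec:linking}

This section characterizes the copy-discard categories in which \eqref{eq:main}
holds. The criterion concerns a single memory and involves no coinduction.

\subsection{Refinements and links}

\begin{defi}[Refinement]
A \emph{refinement} $u \colon q' \to q$ of a dilation $q$ is a dilation $q'$
together with a total morphism $u$ such that $q' \push u = q$. It
\emph{equalizes} $a$ and $b$ if $u \cdot a = u \cdot b$.
\end{defi}

Refinements compose and preserve marginals. If $a$ and $b$ agree after $q$, then
$u \cdot a$ and $u \cdot b$ agree after $q'$. A refinement also gives a slide
from $\cons{q}{k}$ to $\cons{q'}{u \cdot k}$.

Conditionals need not be total, so they cannot be slid directly. The next lemma
avoids this difficulty by sliding only projections.

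\begin{lem}[Common refinement]\label{lem:common}
With conditionals, finitely many dilations of the same morphism have a common
refinement.
\end{lem}
\begin{proof}
It suffices to treat two dilations, $q_1 = \hat p \push m_1$ and
$q_2 = \hat p \push m_2$. Put $q = \hat p \push (\cpy \seq (m_1 \otimes m_2))$,
with memory $M_1 \otimes M_2$. Let $p_2$ be the marginal of $\hat p \push m_2$.
By coassociativity and cocommutativity of copying, discarding $M_2$ from $q$
gives $\hat p_2 \push m_1$. Since $p_2 = p$, this is $q_1$. Symmetrically,
discarding $M_1$ gives $q_2$. Both projections are total.
\end{proof}

\begin{defi}[Linking]\label{def:linked}
Assume conditionals, and let $q$ be a dilation with memory $M$. We denote by
$\approx_q$ the equivalence relation on causal processes
$M \cdot \mathbf{A} \to \mathbf{B}$ generated by the \emph{links}
\[
  a \cdot k \;\approx_q\; b \cdot k,
\]
where $a,b \colon M \to N$ are total morphisms that agree after $q$, and
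$k \colon N \cdot \mathbf{A} \to \mathbf{B}$ is a causal process. The category is
\emph{linked} if, whenever two causal processes $g$ and $h$ agree after a
dilation $q$, there is a refinement $u \colon q' \to q$ with
$u \cdot g \approx_{q'} u \cdot h$.
\end{defi}

In a Markov category, the refinements can be dropped.

\begin{prop}\label{prop:markov}
A Markov category with conditionals is linked if and only if, for every morphism
$p$, any two $p$-almost surely equal causal processes are related by
$\approx_{\hat p}$.
\end{prop}
\begin{proof}
Here a conditional $m$ of $q$ is a refinement $\hat p \to q$, which proves
sufficiency. Conversely, let $u \colon q' \to \hat p$ be a refinement with
$u \cdot g \approx_{q'} u \cdot h$, and write $q' = \hat p \push v$. The action
of $v$ sends links for $q'$ to links for $\hat p$. Moreover, $v \seq u$ agrees
with the identity after $\hat p$. Hence
$g \approx_{\hat p} (v \seq u) \cdot g \approx_{\hat p} (v \seq u) \cdot h
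\approx_{\hat p} h$.
\end{proof}

\subsection{The exact criterion}

\begin{thm}\label{th:exact}
For a copy-discard category $(\VV,\PP)$, the causal trace is a monoidal
isomorphism
\[
  \Stream(\VV,\Tot(\PP),\PP) \;\cong\; \Causal(\VV,\PP)
\]
if and only if the category has conditionals and is linked.
\end{thm}
\begin{proof}
For each causal process $k$, choose a raw stream $\tilde k$ with causal trace $k$
(Lemma~\ref{lem:trace}).

\emph{Sufficiency.} Only faithfulness remains to be proved. Let $\mathcal R$
relate the raw streams with equal causal traces. By coinduction, it suffices to
show that $\mathcal R \subseteq \Phi(\mathcal R)$.

Let $f \mathrel{\mathcal R} g$. Their heads have the same marginal. After sliding
along a common refinement, we may assume that $f = \cons{q}{f'}$ and
$g = \cons{q}{g'}$. By \eqref{eq:trace}, the causal processes $\tr f'$ and
$\tr g'$ agree after $q$. After sliding along the refinement given by linking, we
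may assume that $\tr f' \approx_q \tr g'$.

We realize each link by moves of $\Phi(\mathcal R)$. If $l$ and $l'$ are raw
streams with causal traces $a \cdot k$ and $b \cdot k$, then
\[
  \cons{q}{l} \leftrightarrow \cons{q}{a \cdot \tilde k}
  \leftrightarrow \cons{q \push a}{\tilde k}
  = \cons{q \push b}{\tilde k}
  \leftrightarrow \cons{q}{b \cdot \tilde k} \leftrightarrow \cons{q}{l'}.
\]
The outer steps are tail moves and the inner ones are slides. Following the chain
of links connects $f$ to $g$. If the chain is empty, one tail move does so.

\emph{Necessity.} Conditionals exist by Lemma~\ref{lem:trace}. Let $g$ and $h$ be
causal processes that agree after $q$. Then $\cons{q}{\tilde g}$ and
$\cons{q}{\tilde h}$ have the same causal trace, so they are dinaturally
equivalent. Since ${\sim} = \Phi(\sim)$, there is a finite chain
\[
  \cons{q}{\tilde g} = \cons{q_0}{k_0} \leftrightarrow \dots \leftrightarrow
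  \cons{q_n}{k_n} = \cons{q}{\tilde h}
\]
of slides and of tail moves along $\sim$. All the $q_j$ have the same marginal.
Apply Lemma~\ref{lem:common} to the set $\{q_0,\dots,q_n\}$. We obtain
refinements $u_j \colon q' \to q_j$ such that $u_i = u_j$ whenever $q_i = q_j$.

We claim that $u_j \cdot \tr k_j \approx_{q'} u_{j+1} \cdot \tr k_{j+1}$. For a
tail move, the two sides are equal. For a slide, we may assume by symmetry that
$q_{j+1} = q_j \push w$ and $k_j = w \cdot k_{j+1}$ with $w$ total. The total
morphisms $u_j \seq w$ and $u_{j+1}$ both send $q'$ to $q_{j+1}$, so they agree
after $q'$. Thus
\[
  u_j \cdot \tr k_j = (u_j \seq w) \cdot \tr k_{j+1}
  \approx_{q'} u_{j+1} \cdot \tr k_{j+1}.
\]
As $u_0 = u_n$, we conclude that $u_0 \cdot g \approx_{q'} u_0 \cdot h$.
\end{proof}

\subsection{Local ranges}

A range handles all almost sure equalities at once. A pair of causal processes
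presents only countably many, and the refinement may depend on them.

\begin{defi}[Local ranges]
A copy-discard category has \emph{local ranges} if, for every dilation $q$ and
every countable family of pairs $(a_n,b_n)$ that agree after $q$, some refinement
of $q$ equalizes all the pairs.
\end{defi}

As in Proposition~\ref{prop:markov}, in a Markov category with conditionals it
suffices to check this for $q = \hat p$.

\begin{prop}\label{prop:local}
With conditionals, ranges imply local ranges, and local ranges imply linking. In
particular, conditionals and local ranges imply \eqref{eq:main}.
\end{prop}
\begin{proof}
Let $q = \hat p \push m$, and let $(r,i)$ be a range of $p$. The morphisms
$m \seq \del$ and $\del$ agree after $\hat p$, so $u = i \seq m$ is total. It is
a refinement $(\hat p \push r) \to q$. If $a$ and $b$ agree after $q$, then
$m \cdot a$ and $m \cdot b$ agree after $\hat p$, and so $u \cdot a = u \cdot b$.
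For the second implication, equalize the components of the two causal processes.
\end{proof}

This recovers the theorem of \cite{BDR}. We now show that both implications are
strict.

\subsection{Case study: negligible errors}

A function $\nu$ from positive integers to nonnegative reals is \emph{negligible}
if, for every $k$, we have $\nu(\lambda) \leq \lambda^{-k}$ for all large
$\lambda$. The objects of $\Negl$ are the nonempty finite sets. Its morphisms are
sequences $(f^\lambda)_{\lambda \geq 1}$ of stochastic matrices, identified when
their entries differ negligibly. Composition and tensor respect this
identification. With functions as values, $\Negl$ is a Markov category, and its
conditionals can be chosen separately for each $\lambda$.

\begin{prop}\label{prop:negl}
The category $\Negl$ has local ranges but does not have ranges.
\end{prop}
\begin{proof}
Let the pairs $(a_n,b_n)$ agree after $\hat p$. Then the functions
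\[
  \epsilon_n(\lambda) = \max_{x,y,w,z}\; p^\lambda(y \mid x)\,
  \bigl| a_n^\lambda(z \mid x,y,w) - b_n^\lambda(z \mid x,y,w) \bigr|
\]
are negligible. One positive negligible function $\nu$ eventually dominates each
of them, by a diagonal argument familiar from cryptography \cite{Bel}. Choose
$\lambda_1 < \lambda_2 < \cdots$ with $\epsilon_n(\lambda) \leq \lambda^{-k}$ for
$n \leq k$ and $\lambda \geq \lambda_k$. Put $\nu(\lambda) = \lambda^{-k}$ on
$[\lambda_k,\lambda_{k+1})$, and $\nu(\lambda) = 1$ below $\lambda_1$.

Let $e^\lambda \colon X \times Y \to X \times Y$ fix $(x,y)$ if
$p^\lambda(y \mid x) \geq \sqrt{\nu(\lambda)}$, and otherwise replace $y$ by a
most likely output for $x$. The entries of $\hat p \push e$ and $\hat p$ differ
by at most $\sqrt\nu$, so $e \colon \hat p \to \hat p$ is a refinement. For large
$\lambda$, every pair in the image of $e^\lambda$ has probability at least
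$\sqrt{\nu(\lambda)}$. Hence the entries of $e \cdot a_n$ and $e \cdot b_n$
eventually differ by at most $\epsilon_n/\sqrt\nu \leq \sqrt\nu$, and $e$
equalizes every pair.

For the second claim, partition the positive integers into infinite sets
$A_1, A_2, \dots$. Define $p \colon I \to \{0,1\}$ by
$p^\lambda(1) = \lambda^{-k}$ for $\lambda \in A_k$. Suppose that $(r,i)$ is a
range of $p$, and put $e = r \seq i$. Then
$p^\lambda(1)\,(1 - e^\lambda(1 \mid 1))$ is negligible, so
$e^\lambda(1 \mid 1)$ tends to $1$ along each $A_k$. Choose an increasing
sequence $\ell_k \in A_k$ with $e^{\ell_k}(1 \mid 1) \geq 1/2$.

Let $b \colon \{0,1\} \to \{0,1\}$ be constantly $0$. Let $a^\lambda$ be the
identity when $\lambda$ is one of the $\ell_k$, and constantly $0$ otherwise.
Since $p^{\ell_k}(1) = \ell_k^{-k}$, the morphisms $a$ and $b$ agree after
$\hat p$. Therefore $e \seq a = e \seq b$. But these morphisms differ by at least
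$1/2$ at every $\ell_k$, a contradiction.
\end{proof}

\subsection{Case study: fuzzy relations}

The objects of $\Fuzz$ are the nonempty finite sets. Its morphisms are matrices
$f(y \mid x) \in [0,1]$ with $\max_y f(y \mid x) = 1$. They are composed and
tensored with $\max$ in place of sums and $\min$ in place of products, and they
form a Markov category. A conditional of a dilation $q$ of $p$ is given by
$m(s \mid x,y) = 1$ if $q(s,y \mid x) = p(y \mid x)$, and by
$m(s \mid x,y) = q(s,y \mid x)$ otherwise.

\begin{prop}\label{prop:fuzz}
The category $\Fuzz$ is linked but does not have local ranges.
\end{prop}
\begin{proof}
Put $H = X \times Y$ and $t(x,y) = p(y \mid x)$. Let the causal processes $g$ and
$h$ agree after $\hat p$, so that $t \wedge g_n = t \wedge h_n$ for all $n$. Let
$k$ be the causal process that reads an element of $H \times \{0,1\}$ with its
first input, and behaves as $g$ on $H \times \{0\}$ and as $h$ on
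$H \times \{1\}$. Define $a,b \colon H \to H \times \{0,1\}$ by
\[
  a(\eta,0 \mid \eta) = b(\eta,1 \mid \eta) = 1, \qquad
  a(\eta,1 \mid \eta) = b(\eta,0 \mid \eta) = t(\eta),
\]
with all other entries zero. As $t \wedge a = t \wedge b$, they agree after
$\hat p$. Moreover, $a \cdot k = g \vee (t \wedge h) = g$, and likewise
$b \cdot k = h$. One link suffices, and Proposition~\ref{prop:markov} applies.

Now let $p \colon I \to \{0,1\}$ have entries $(1,\frac12)$. Let
$a,b \colon \{0,1\} \to \{0,1\}$ coincide at $0$, with
$a(- \mid 1) = (1,\frac12)$ and $b(- \mid 1) = (\frac12,1)$. They agree after
$\hat p$. Given a refinement $u \colon q \to \hat p$, choose a memory value $s$
with $q(s,1) = \frac12$. Since $\hat p(0,1) = 0$, we have $u(0 \mid s) = 0$, and
so $u(1 \mid s) = 1$. Then $u \seq a$ and $u \seq b$ differ at $s$.
\end{proof}

\begin{cor}
Streams over $\Negl$ and over $\Fuzz$ are monoidally isomorphic to causal
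processes, although neither category has ranges.
\end{cor}

\section{Borel Streams are Strategic Processes}\label{sec:borel}

This section computes streams over standard Borel spaces. Here $\PP$ is either
the category $\Borel$ of stochastic kernels or the category $\Borel_{\leq}$ of
substochastic kernels. The total morphisms are the stochastic kernels.

Both categories have conditionals. For $\Borel$, see \cite[Example~11.7]{Fri}.
For a substochastic kernel into $M \times Y$, send the missing mass to the point
$(\bot,\bot)$ of $(M+1) \times (Y+1)$, take a conditional, and restrict it.

\subsection{Strategies}

\begin{defi}[Strategy]
A \emph{strategy of horizon $n$} is a tuple $\sigma = (\sigma_0,\dots,\sigma_n)$
of Borel maps $\sigma_j \colon Y_{\leq j-1} \to X_j$, where $Y_{\leq -1}$ is a
point. The \emph{outcome} of a raw stream $f$ against $\sigma$ is the measure on
$Y_{\leq n}$ given by the iterated integral
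\[
  f[\sigma](E) = \int 1_E(y_0,\dots,y_n) \prod_{j=0}^{n}
  f_j\bigl(ds_j, dy_j \mid s_{j-1}, \sigma_j(y_0,\dots,y_{j-1})\bigr).
\]
The empty strategy has horizon $-1$, and its outcome is the unit mass.
\end{defi}

Write $H_n = X_{\leq n} \times Y_{\leq n}$ for the space of histories, where
$H_{-1}$ is a point.

\begin{defi}[Strategic process]
A \emph{strategic process} $\bX \to \bY$ is a family of measures, indexed by the
strategies, that is the family of outcomes of the history stream of some sequence
of kernels $c_n \colon H_{n-1} \times X_n \to Y_n$ in $\PP$. Strategic processes
form a set $\Strat(\bX,\bY)$.
\end{defi}

A causal process records only the outcomes against constant strategies.

\begin{lem}\label{lem:sound}
If $f \sim_{n+1} g$, then $f[\sigma] = g[\sigma]$ for every strategy of horizon
$n$.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=-1$ being trivial. For $s \in M_0$ and
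$y \in Y_0$, let
$\sigma^{s,y} = ((s,\sigma_1(y)), \sigma_2(y,-), \dots, \sigma_n(y,-))$. This is
a strategy of horizon $n-1$ for the tail, and
\[
  \cons{q}{k}[\sigma](E) = \int k[\sigma^{s,y}](E_y)\; q(ds,dy \mid \sigma_0),
\]
where $E_y$ is the section of $E$ at $y$. Tail moves along $\sim_n$ preserve this
expression by the inductive hypothesis. Slides preserve it because
$(u \cdot k)[\sigma^{s,y}] = \int k[\sigma^{s',y}]\, u(ds' \mid s)$. For $n=0$,
this last equation is totality of $u$.
\end{proof}

For the converse, we will construct a raw stream that maps to both $f$ and $g$.

\begin{defi}[Homomorphism]
A \emph{homomorphism} $h \to f$ between raw streams of the same type is a
sequence of total morphisms $u_n$, from the memories of $h$ to those of $f$, such
that $u_{-1} = \id_I$ and $h_n \push u_n = u_{n-1} \cdot f_n$ for all $n \geq 0$.
\end{defi}

\begin{lem}\label{lem:hom}
If there is a homomorphism $h \to f$, then $h \sim f$.
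\end{lem}
\begin{proof}
The raw stream $f = \cons{h_0 \push u_0}{f^+}$ slides to
$\cons{h_0}{u_0 \cdot f^+}$, and $u_1,u_2,\dots$ form a homomorphism
$h^+ \to u_0 \cdot f^+$. We conclude by coinduction.
\end{proof}

\subsection{Filters}

Let $f$ be a raw stream with memories $M_n$. Starting from $m_{-1} = \id_I$, we
define kernels $c_n \colon H_{n-1} \times X_n \to Y_n$ and
$m_n \colon H_n \to M_n$ as the marginal and a conditional of
$m_{n-1} \cdot f_n$. Thus, for all $\eta \in H_{n-1}$ and $x \in X_n$,
\begin{equation}\label{eq:filter}
  \int m_{n-1}(ds \mid \eta)\, f_n(ds',dy \mid s,x)
  = c_n(dy \mid \eta,x)\, m_n(ds' \mid \eta,x,y).
\end{equation}
We call $(c_n,m_n)_n$ a \emph{filter} of $f$. Taking marginals in
\eqref{eq:filter} shows that $m_n(- \mid \eta,x,y)$ has mass one for
$c_n(- \mid \eta,x)$-almost every $y$.

A strategy $\sigma$ of horizon $n$ gives a Borel map
$\iota_\sigma \colon Y_{\leq n} \to H_n$ that inserts the inputs chosen by
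$\sigma$. Let $P_\sigma$ be the image of $f[\sigma]$ under this map. A strategy
$\tau$ of horizon $n-1$ and a Borel map $t \colon H_{n-1} \to X_n$ give a
strategy $(\tau,t) = (\tau_0,\dots,\tau_{n-1}, t \circ \iota_\tau)$, and every
strategy of horizon $n$ has this form. By induction using \eqref{eq:filter}, the
joint law of the history and the memory under $\sigma$ is
$P_\sigma(d\eta)\, m_n(ds \mid \eta)$, and
\begin{equation}\label{eq:chain}
  P_{(\tau,t)}(d\eta,dx,dy)
  = P_\tau(d\eta)\, \delta_{t(\eta)}(dx)\, c_n(dy \mid \eta,x).
\end{equation}
In particular, the outcomes of $f$ form a strategic process, generated by the
kernels $c_n$.

\subsection{Polar sets}

A subset of a standard Borel space is \emph{analytic} if it is a projection of a
Borel set, and \emph{coanalytic} if its complement is analytic. We use the
following results from \cite{Kec}, where all spaces are standard Borel.
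\begin{itemize}
\item[(A1)] Analytic sets include the Borel sets and are closed under countable
  unions, Borel preimages and projections. They are universally measurable
  (Section~14.A and Theorem~21.10).
\item[(A2)] If $D \subseteq Z \times X$ is analytic, there is a universally
  measurable map $t$, defined on the projection of $D$ to $Z$, with
  $(z,t(z)) \in D$ (Jankov--von Neumann, Theorem~18.1).
\item[(A3)] If $c \colon Z \to Y$ is a kernel and $A \subseteq Z \times Y$ is
  analytic, then $\{z : c(A_z \mid z) > 0\}$ is analytic (Kond\^o--Tugu\'e,
  Theorem~29.26). The substochastic case follows by adding a point to $Y$.
\item[(A4)] Let $\Psi$ be a collection of subsets of a space $E$. Suppose that
  $\{w : C_w \in \Psi\}$ is coanalytic for every space $W$ and every analytic
  $C \subseteq W \times E$. Then every analytic member of $\Psi$ is contained in
  a Borel member of $\Psi$ (first reflection theorem, Theorem~35.10, applied to
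  complements).
\end{itemize}

\begin{lem}\label{lem:hull}
Let $c \colon Z \to Y$ be a kernel, and let $A \subseteq Z \times Y$ be an
analytic set with $c(A_z \mid z) = 0$ for all $z$. Then $A$ is contained in a
Borel set with the same property.
\end{lem}
\begin{proof}
Let $\Psi$ consist of the subsets of $Z \times Y$ with this property. For an
analytic $C \subseteq W \times Z \times Y$, the set $\{w : C_w \notin \Psi\}$ is
the projection of $\{(w,z) : c(C_{w,z} \mid z) > 0\}$. It is analytic by (A3) and
(A1), so (A4) applies.
\end{proof}

Each strategy neglects its own null set of histories, and there may be
uncountably many strategies. The next lemma finds exceptional sets that work for
all inputs at once.

\begin{lem}\label{lem:polar}
Let $f$ and $g$ be raw streams with the same outcomes, and with filters
$(c_n,m_n)_n$ and $(c'_n,m'_n)_n$. There are analytic sets $N_n \subseteq H_n$,
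with $N_{-1} = \emptyset$, such that for all
$\eta \in H_{n-1} \setminus N_{n-1}$ and all $x \in X_n$,
\[
  c_n(- \mid \eta,x) = c'_n(- \mid \eta,x)
  \qquad\text{and}\qquad
  c_n\bigl((N_n)_{\eta,x} \mid \eta,x\bigr) = 0.
\]
\end{lem}
\begin{proof}
The measures $P_\sigma$ are the same for $f$ and $g$. Call a subset of $H_n$
\emph{polar} if it is $P_\sigma$-null for every strategy $\sigma$ of horizon $n$.
Put $N^0_n = \emptyset$ for all $n$. Recursively in $j$, define
\[
  D^j_n = \bigl\{(\eta,x) \in H_{n-1} \times X_n :
  c_n(- \mid \eta,x) \neq c'_n(- \mid \eta,x) \text{ or }
  c_n\bigl((N^j_n)_{\eta,x} \mid \eta,x\bigr) > 0 \bigr\},
\]
and let $N^{j+1}_{n-1}$ be the projection of $D^j_n$ to $H_{n-1}$. The first
condition is Borel, because it can be tested on a countable generating algebra of
$Y_n$. By (A1) and (A3), all these sets are analytic.

We prove by induction on $j$ that $N^j_n$ is polar for every $n$. Suppose that
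this holds for $j$, but that $P_\tau(N^{j+1}_{n-1}) > 0$ for some $n \geq 0$ and
some strategy $\tau$ of horizon $n-1$. Then $X_n$ is nonempty. Apply (A2) to
$D^j_n$, extend the selection by a constant, and modify it on a $P_\tau$-null set
to make it Borel. This gives a Borel map $t \colon H_{n-1} \to X_n$ such that
$(\eta,t(\eta)) \in D^j_n$ on a set of positive $P_\tau$-measure.

Now compute $P_{(\tau,t)}$ by \eqref{eq:chain}, once for $f$ and once for $g$.
Comparing the results on a countable generating algebra of $Y_n$ gives
$c_n(- \mid \eta,t(\eta)) = c'_n(- \mid \eta,t(\eta))$ for $P_\tau$-almost every
$\eta$. Furthermore, $N^j_n$ lies in a Borel $P_{(\tau,t)}$-null set. By
\eqref{eq:chain}, its section at $(\eta,t(\eta))$ is
$c_n(- \mid \eta,t(\eta))$-null for $P_\tau$-almost every $\eta$. Hence
$(\eta,t(\eta)) \notin D^j_n$ almost everywhere, a contradiction.

Put $N_n = \bigcup_j N^j_n$. These sets are analytic and polar. In particular,
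$N_{-1}$ is empty, since the empty strategy gives mass one to the point $H_{-1}$.
If $\eta \notin N_{n-1}$, then $(\eta,x) \notin D^j_n$ for all $x$ and $j$. Both
equations follow, the second by countable additivity.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{th:borel}
For raw streams $f,g \colon \bX \to \bY$ over $\Borel$ or $\Borel_{\leq}$, the
following are equivalent.
\begin{enumerate}
\item $f \sim g$.
\item $f \sim_n g$ for all $n$.
\item $f[\sigma] = g[\sigma]$ for every strategy $\sigma$.
\item There is a span of homomorphisms $f \leftarrow h \rightarrow g$.
\end{enumerate}
Consequently, taking outcomes is a bijection
$\Stream(\bX,\bY) \cong \Strat(\bX,\bY)$.
\end{thm}
\begin{proof}
Condition (1) implies (2) by definition, (2) implies (3) by
Lemma~\ref{lem:sound}, and (4) implies (1) by Lemma~\ref{lem:hom}. Assume (3),
and take filters and sets $N_n$ as in Lemma~\ref{lem:polar}.

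We construct Borel sets $G_n \subseteq H_n \setminus N_n$, starting from
$G_{-1} = H_{-1}$. Given $G_{n-1}$, put $Z = G_{n-1} \times X_n$. The kernels
$c_n$ and $c'_n$ coincide on $Z$. Let $A \subseteq Z \times Y_n$ consist of the
histories that belong to $N_n$, or at which $m_n$ or $m'_n$ has mass less than
one. This set is analytic. Its section at each $z \in Z$ is
$c_n(- \mid z)$-null, by Lemma~\ref{lem:polar} and the observation after
\eqref{eq:filter}. Lemma~\ref{lem:hull} gives a Borel set $B \supseteq A$ with
null sections, and we put $G_n = (Z \times Y_n) \setminus B$.

The sets $G_n$ are standard Borel spaces, and they are the memories of $h$. On
$z \in G_{n-1} \times X_n$, the kernel $h_n$ draws $y$ from $c_n(- \mid z)$,
stores $(z,y)$, and outputs $y$. It is a kernel into $G_n \times Y_n$ because $B$
has null sections. It is stochastic whenever $c_n$ is, so it belongs to $\PP$.

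Let $u_n$ and $v_n$ be the restrictions of $m_n$ and $m'_n$ to $G_n$. They are
total by construction. Restricted to $G_{n-1} \times X_n$, equation
\eqref{eq:filter} reads $u_{n-1} \cdot f_n = h_n \push u_n$. Since $c_n = c'_n$
there, the same equation for $g$ reads $v_{n-1} \cdot g_n = h_n \push v_n$. This
proves (4).

Finally, the outcomes of every raw stream form a strategic process, and every
strategic process arises from a history stream.
\end{proof}

\begin{cor}\label{cor:dichotomy}
Let $\bX$ and $\bY$ be constant sequences with values $X$ and $Y$. Over $\Borel$
or $\Borel_{\leq}$, the causal trace $\Stream(\bX,\bY) \to \Causal(\bX,\bY)$ is a
bijection if and only if $X$ or $Y$ is countable.
\end{cor}
\begin{proof}
The map is always surjective. If both spaces are uncountable, they are Borel
isomorphic to $[0,1]$. The machines of Example~\ref{ex:echo} then have equal
causal traces and different outcomes, so their streams differ.

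Suppose that $X$ or $Y$ is countable. A strategy $\sigma$ of horizon $n$ defines
a Borel map $Y^{n+1} \to X^{n+1}$ with countable image. Its fibres $E_x$ form a
countable Borel partition. On $E_x$, the measures $f[\sigma]$ and
$(\tr_n f)(- \mid x)$ coincide, because they integrate the same kernels at the
same inputs. Thus $\tr f$ determines all outcomes, and Theorem~\ref{th:borel}
applies.
\end{proof}

A \emph{machine} $(U,i,f)$ has a total initial state $i \colon I \to U$ and a
transition $f \colon U \otimes X \to U \otimes Y$. Its raw stream is
$(i \cdot f, f, f, \dots)$. A \emph{total homomorphism} $(W,w,h) \to (U,i,f)$ is
a total morphism $\alpha \colon W \to U$ with $w \seq \alpha = i$ and
$h \push \alpha = \alpha \cdot f$. Zig-zags of these define the monoidal
bisimilarity mentioned in \cite{BDR}.

\begin{cor}\label{cor:machines}
Two Borel machines have the same stream if and only if there is a span of total
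homomorphisms between them. Thus, monoidal bisimilarity is trace equivalence.
\end{cor}
\begin{proof}
A total homomorphism induces a homomorphism of raw streams, so
Lemma~\ref{lem:hom} gives one direction. For the other, take the span constructed
in Theorem~\ref{th:borel}. The state space $\coprod_{n \geq -1} G_n$ is standard
Borel. Take the point of $G_{-1}$ as the initial state, and use the transition
$h_{n+1}$ on $G_n$. The first homomorphism is $i$ on $G_{-1}$ and $u_n$ on $G_n$
for $n \geq 0$. The second is defined in the same way.
\end{proof}

A \emph{comb} is a pair $q \colon X_0 \to M \otimes Y_0$ and
$k \colon M \otimes X_1 \to Y_1$. \emph{Optic equivalence} of combs is generated
by slides. Two combs are \emph{contextually equivalent} when they give the same
result for every kernel $Y_0 \otimes K \to X_1 \otimes K'$ inserted between their
two steps \cite{SS}.

\begin{cor}\label{cor:combs}
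For combs in $\Borel$ with $X_1$ nonempty, optic and contextual equivalence
coincide.
\end{cor}
\begin{proof}
Slides preserve the result of every insertion. Conversely, extend two
contextually equivalent combs $(q,k)$ and $(q',k')$ by trivial steps. Inserting
the Borel maps $y \mapsto (t(y),y)$ shows that their outcomes agree at horizon
$1$. They then agree at horizon $0$, by taking marginals, and at all later
horizons. Theorem~\ref{th:borel} gives $q = h_0 \push u_0$, $q' = h_0 \push v_0$
and $u_0 \cdot k = v_0 \cdot k'$. Two slides connect the combs.
\end{proof}

\begin{rem}[Global state]
For any copy-discard category, computations with a global state $S$ form a
premonoidal category with $\PP_S(X,Y) = \PP(X \otimes S, Y \otimes S)$. Raw
streams and slides over $(\VV,\Tot(\PP),\PP_S)$ from $(X_n)$ to $(Y_n)$ are
exactly those over $\PP$ from $(X_n \otimes S)$ to $(Y_n \otimes S)$.
Theorems~\ref{th:exact} and~\ref{th:borel} therefore also describe the streams
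over the stateful stochastic triples of \cite{BDR}. A strategy may then read and
overwrite the global state between steps.
\end{rem}

\section{The Limits of Finite Observation}\label{sec:finite}

In all the examples so far, $\sim$ is the intersection of the relations $\sim_n$.
This section shows that conditionals do not guarantee this, even if every single
almost sure equality can be made exact.

\begin{defi}
A copy-discard category \emph{equalizes pairs} if any two morphisms that agree
after a dilation are equalized by some refinement of it.
\end{defi}

By refining repeatedly, such a category equalizes any finite family of pairs.

\begin{lem}\label{lem:finite}
In a category that has conditionals and equalizes pairs, $f \sim_n g$ if and only
if $\tr_j f = \tr_j g$ for all $j<n$.
\end{lem}
\begin{proof}
One direction is Lemma~\ref{lem:trace}. We prove the other by induction, the case
$n=0$ being trivial. Suppose that the first $n+1$ components coincide. Slide $f$
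and $g$ to a common head $q$. The first $n$ components of the causal traces of
the tails agree after $q$. Slide along a refinement that equalizes them. The new
tails are related by $\sim_n$, so $f \sim_{n+1} g$.
\end{proof}

\subsection{A stream that its truncations do not determine}

Order the field $\mathbb{R}(\varepsilon)$ so that $\varepsilon$ is a positive
infinitesimal. Its bounded elements have a standard part in $\mathbb{R}$, and the
standard part map $\st$ is a monotone ring homomorphism.

The objects of $\Inf$ are the sets $\{0,\dots,n\}$. A morphism $f$ consists of a
stochastic matrix $f^\infty$ over $\mathbb{R}(\varepsilon)$ and real stochastic
matrices $f^1,f^2,\dots$, such that $f^j = \st f^\infty$ for all but finitely
many $j$. With componentwise operations, and with functions as values, this is a
Markov category.

\begin{lem}\label{lem:infcat}
The category $\Inf$ has conditionals and equalizes pairs.
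\end{lem}
\begin{proof}
Given finitely many morphisms, choose $J$ such that their components beyond $J$
are the standard parts of their components at $\infty$. An equation between
composites and tensors that holds at $\infty$ then holds beyond $J$. It therefore
suffices to make each construction in the components $1,\dots,J,\infty$, and to
take standard parts elsewhere.

Conditionals exist over any ordered field, by division. To equalize two morphisms
that agree after $\hat p$, let $e^j \colon X \times Y \to X \times Y$ fix the
pairs with $p^j(y \mid x) > 0$, and send every other pair to one of these. Then
$e \colon \hat p \to \hat p$ is the required refinement.
\end{proof}

\begin{thm}\label{th:inf}
There are raw streams $f$ and $g$ over $\Inf$, with no inputs and with outputs in
$\{0,1\}$, such that $f \sim_n g$ for all $n$, but $f \not\sim g$.
\end{thm}
\begin{proof}
Define $p \colon I \to \{0,1\}$ by $p^\infty(1) = \varepsilon$ and $p^j(1) = 0$
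for all $j \geq 1$. Both raw streams start with $\hat p$, and they keep the
stored bit forever. At each time $n \geq 1$, the raw stream $g$ outputs $0$. The
raw stream $f$ outputs the stored bit in component $n$, and $0$ in all other
components, including $\infty$. Each $f_n$ has only one exceptional component, so
it is a morphism of $\Inf$.

At $\infty$, the two raw streams are equal. In every other component, the stored
bit is surely $0$. Hence $\tr f = \tr g$, and Lemmas~\ref{lem:finite}
and~\ref{lem:infcat} give $f \sim_n g$ for all $n$.

We separate them by an invariant. Let $\cons{q}{k}$ be any raw stream of this
type whose head is a dilation of $p$. Define a real probability distribution on
its first memory by $\mu(s) = \st(q^\infty(s,1)/\varepsilon)$. Let $\kappa_j(s)$
be the probability that component $j$ of the tail, started from $s$, outputs $1$
at time $j$ of the whole stream. Put
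\[
  w_j = \sum_s \mu(s)\, \kappa_j(s).
\]
A tail move along $\sim$ changes no $w_j$, because $\kappa_j$ is determined by
$\tr k$. On the two sides of a slide, $\cons{q \push u}{k}$ and
$\cons{q}{u \cdot k}$, the values of $w_j$ are
\[
  \sum_{s,s'} \mu(s)\, \st u^\infty(s' \mid s)\, \kappa_j(s')
  \qquad\text{and}\qquad
  \sum_{s,s'} \mu(s)\, u^j(s' \mid s)\, \kappa_j(s').
\]
They are equal for all but finitely many $j$. Since ${\sim} = \Phi(\sim)$,
dinaturally equivalent raw streams have eventually equal sequences $(w_j)$. But
$w_j = 1$ for $f$ and $w_j = 0$ for $g$, for every $j$.
\end{proof}

\subsection{No first-order criterion}

Regard a small strict copy-discard category as a structure with a sort of objects
and a sort of morphisms, equipped with its categorical operations and a predicate
for values. Having conditionals and having ranges are first-order properties of
this structure. Linking quantifies over infinite sequences, and this cannot be
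avoided.

\begin{cor}\label{cor:fo}
There are two Markov categories with conditionals that satisfy the same
first-order sentences, such that \eqref{eq:main} holds in one and fails in the
other. Hence no set of first-order axioms characterizes \eqref{eq:main}.
\end{cor}
\begin{proof}
The isomorphism fails in $\Inf$ by Theorem~\ref{th:inf}. Take the ultrapower of
$\Inf$ by a nonprincipal ultrafilter on $\mathbb{N}$. By \L o\'s's theorem, it
satisfies the same sentences, and so it is a Markov category with conditionals.
We show that it has local ranges.

Let the pairs $(a_n,b_n)$ agree after $q$, and choose representing sequences
$(a_{n,i})_i$, $(b_{n,i})_i$ and $(q_i)_i$. For each $i$, consider the pairs
$(a_{n,i},b_{n,i})$ with $n \leq i$ that have the right types and agree after
$q_i$. By Lemma~\ref{lem:infcat}, one refinement $u_i$ of $q_i$ equalizes these
finitely many pairs. For fixed $n$, the $n$-th pair is among them for a set of
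indices $i$ that belongs to the ultrafilter. Thus $(u_i)_i$ represents a
refinement of $q$ that equalizes every pair, and Proposition~\ref{prop:local}
gives \eqref{eq:main}.
\end{proof}

\section{Conclusions}

Streams over a copy-discard category are causal processes exactly when the
category has conditionals and is linked. Ranges can be weakened, but they cannot
simply be deleted, and no first-order condition replaces them exactly. Over
standard Borel spaces, streams retain more than causal processes do: they record
the response to every adaptive strategy, and nothing else.

Our results concern commutative effects and global state over them. They do not
describe streams over an arbitrary effectful triple. They also rely on copying,
through Lemma~\ref{lem:common}. Refinements and links make sense in any monoidal
category with discarding, and it would be useful to know what the criterion
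becomes for quantum processes.

\end{document}
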